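# A short proof that PHP actions give selfless inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flores, Klisse, Ó Cobhthaigh and Pagliero proved that a twisted action with the PHP property gives a selfless inclusion into the reduced crossed product, and that all intermediate C\*-probability spaces are completely selfless. The known proofs rely on the universal property of an auxiliary C\*-algebra containing a reduced free product. We give a short proof that uses no such algebra. The required norm bound comes directly from the conditional expectation of the free product onto its first factor.

## 1. The theorem and its earlier proofs

Inclusions and representations of unital algebras are unital. The symbol $\otimes$ denotes the spatial tensor product, and $\odot$ the algebraic one. A state is *GNS-faithful* if its GNS representation is faithful.

Let $(\alpha,\mathfrak u)$ be a twisted action of a discrete group $G$ on a unital C\*-algebra $A$. Let $\phi$ be a state on $A$, and let $H\le G$. Write $\lambda_g$ for the canonical unitaries of the reduced crossed product and $E$ for its expectation onto $A$. Put
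$$M=A\rtimes_{r,\alpha,\mathfrak u}G,\qquad \rho=\phi\circ E,\qquad M_0=C^*(\lambda_h:h\in H).$$

**Definition** ([FKOP], after [Oz]). The action has the *PHP property relative to $H$*, with respect to $\phi$, if for all finite $F_A\subseteq A$ and $F_G\subseteq G$ and all $\varepsilon>0$, there are arbitrarily large $n$ admitting elements $t_i\in H$ and sets $C_i\subseteq D_i\subseteq G$, for $1\le i\le n$, such that:

1. the sets $gC_i$ and $gt_i^{-1}(G\setminus D_i)$, indexed by $g\in F_G$ and $1\le i\le n$, are pairwise disjoint;
2. each point of $G$ lies in $D_i\cup t_i^{-1}(G\setminus C_i)$ for at most $\varepsilon\sqrt n$ indices $i$;
3. $\big\|\frac1{2n}\sum_{i=1}^n\big(\alpha_{t_i}(a)+\alpha_{t_i}^{-1}(a)\big)-\phi(a)1\big\|<\varepsilon$ for $a\in F_A$.

Let $B=C[-2,2]$, with coordinate function $x$ and the faithful semicircle state
$$\gamma(f)=\frac2\pi\int_0^\pi f(2\cos t)\sin^2t\,dt .$$

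**Theorem.** *Suppose that the action has the PHP property relative to $H$. Let $M_0\subseteq N\subseteq M$ be a C\*-algebra on which $\rho$ is GNS-faithful. Then there are an ultrafilter $\mathcal U$ and a state-preserving embedding of the reduced free product*
$$\theta\colon (N,\rho)*(B,\gamma)\longrightarrow (N^{\mathcal U},\rho^{\mathcal U})$$
*that restricts to the diagonal embedding on $N$ and satisfies $\theta(B)\subseteq M_0^{\mathcal U}$. For every C\*-algebra $R$, the map $\theta$ induces an embedding*
$$(N*B)\otimes R\longrightarrow(N\otimes R)^{\mathcal U}.$$

The conclusion forces $N\ne\mathbb C$, so $(N,\rho)$ is completely selfless by definition. If $\rho$ is GNS-faithful on $M$ and on $M_0$, the case $N=M$ says that $M_0\subseteq(M,\rho)$ is a selfless inclusion. This gives all of [FKOP, Theorem A], whose first assertion is the case $H=G$.

### Earlier work

Selflessness is due to Robert [Ro], its version for inclusions to [HKPR], and complete selflessness to Ozawa [Oz]. Amrutam, Gao, Kunnawalkam Elayavalli and Patchell [AGKP] proved selflessness for many groups with rapid decay. Ozawa proved the theorem for $A=\mathbb C$, $H=G$ and trivial cocycle [Oz, Theorem 14].

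The proof in [FKOP] follows Ozawa in constructing an isometry $T$ with $T^*yT=\rho(y)1$ for $y\in M$ and $T+T^*\in M_0^{\mathcal U}$. The difficulty is then to show that $N$ and $T+T^*$ generate the *reduced* free product, also after tensoring with $R$. I know of two existing ways to do this.

* The paper [FKOP] quotes [Oz, Theorem 13]. Ozawa's method uses Pimsner's universality theorem for the Toeplitz algebra of a C\*-correspondence [Pi]. It identifies that algebra with a reduced free product with the classical Toeplitz algebra (see [Sh]). It then passes to the semicircular subalgebra, using the Blanchard–Dykema embedding theorem [BD].
* Klisse and Pagliero [KP] recover Ozawa's criterion without Toeplitz algebras. They use instead the universal property of Hasegawa's C\*-algebra associated with an amalgamated free product [Ha].

### What is new

The proof below uses none of these theorems. It needs no Hilbert modules, Fock spaces, gauge actions or universal C\*-algebras, and it works from the definitions of the algebras in the statement.

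The main point is identity (3) below. It shows that each vector orthogonal to $N\cdot\operatorname{ran}T$ gives a functional that factors through the expectation $N*B\to N$. Such a functional is automatically continuous for the reduced norm. The same identity shows that these vectors generate the whole space once $T$ is tensored with the unilateral shift. It also gives state preservation, injectivity and the statement with coefficients in $R$.

Several ingredients are borrowed. Tensoring with the shift appears in Hirshberg's proof of Pimsner's theorem [Hi], and the induction that follows it is a Wold-type argument (compare [MS]). The relation between Chebyshev polynomials and an isometry is classical. The operators in Section 3 are those of [Oz] and [FKOP], and go back to Haagerup and Pisier [HP]. I only shorten the verification of their properties.

## 2. The reduced norm

Let $\rho$ be a GNS-faithful state on any unital C\*-algebra $N$. The reduced free product $N*B$ is generated by $N$ and $B$. It carries a GNS-faithful state $\omega$ that extends $\rho$ and $\gamma$ and vanishes on alternating products of centred elements. We let it act on the GNS space of $\omega$, with cyclic vector $\Omega$.

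Define polynomials by $U_0=1$, $U_1=x$ and $U_{m+1}=xU_m-U_{m-1}$. Since $U_m(2\cos t)=\sin((m+1)t)/\sin t$, we have $\gamma(U_m)=0$ for $m\ge1$.

Let $\mathcal P$ be the unital algebraic free product of $N$ and $\mathbb C[x]$, with $x=x^*$. Its image in $N*B$ is dense. It is spanned by $N$ and the *reduced words*
$$w=y_0U_{m_1}y_1\cdots U_{m_l}y_l,\tag{1}$$
where $l\geq1$, $m_j\ge1$, $y_j\in N$, and $\rho(y_j)=0$ for $0<j<l$.

Splitting $y_0$ and $y_l$ into scalar and centred parts shows that $\omega(w)=0$. The set $NwN$ consists of reduced words, so compression to $\overline{N\Omega}$ kills $w$. On $N$, this compression is the faithful GNS representation of $\rho$. It therefore defines a conditional expectation
$$\Phi\colon N*B\to N$$
that kills all reduced words and satisfies $\omega=\rho\circ\Phi$.

**Lemma 1.** *Let $R$ be a unital C\*-algebra, and let $N\otimes R$ act on a Hilbert space $K$. Suppose that $T\in\mathbb B(K)$ commutes with $R$ and that $T^*yT=\rho(y)1$ for all $y\in N$. Then the action extends to a representation $\pi$ of $(N*B)\otimes R$ with $\pi(x)=T+T^*$. For every vector $k$ in*
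$$K_0=(NTK)^\perp=\{k\in K:T^*Nk=0\}$$
*and every $z\in (N*B)\otimes R$, we have*
$$\langle\pi(z)k,k\rangle=\langle(\Phi\otimes\mathrm{id})(z)k,k\rangle.\tag{2}$$

*Proof.* Put $s=T+T^*$. Sending $x$ to $s$ defines a \*-representation $\pi$ of $\mathcal P\odot R$. We must show that $\|\pi(z)\|\le\|z\|$, where the norm on the right is computed in $(N*B)\otimes R$. Note that $T$ is an isometry and that $K_0$ is invariant under $N$ and $R$.

*Step 1: the subspace generated by $K_0$.* If $T^*v=0$, then $sv=Tv$ and $sT^mv=T^{m+1}v+T^{m-1}v$ for $m\geq 1$. Hence $U_m(s)v=T^mv$. A centred element of $N$ maps the range of $T$ back into $\ker T^*$. Reading the word (1) from right to left therefore gives
$$\pi(w)k=y_0T^{m_1}y_1\cdots T^{m_l}y_lk\qquad(k\in K_0).\tag{3}$$
The right side lies in $NTK$, so it is orthogonal to $K_0$. This proves (2) for $z\in\mathcal P\odot R$.

The right side of (2) is a positive functional on the C\*-algebra $(N*B)\otimes R$. Applying it to $b^*z^*zb\le\|z\|^2b^*b$ gives
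$$\|\pi(z)\pi(b)k\|\le\|z\|\,\|\pi(b)k\|\qquad(z,b\in\mathcal P\odot R,\ k\in K_0).$$
Thus $(\pi(z^*z)-\|z\|^2)_+$ vanishes on each reducing subspace $\overline{\pi(\mathcal P\odot R)k}$ with $k\in K_0$. It then vanishes on their closed span $L$, so
$$\|\pi(z)|_L\|\le\|z\|.\tag{4}$$

We also have $TL\subseteq L$. Indeed, $L$ is the closed span of $K_0$ and the vectors (3). For $k\in K_0$ we have $Tk=sk\in L$. Applying $T$ to a vector (3) gives a linear combination of two such vectors, because
$$Ty_0T^{m_1}=T\big(y_0-\rho(y_0)\big)T^{m_1}+\rho(y_0)T^{m_1+1}.$$

*Step 2: tensor with the shift.* Let $\sigma\delta_d=\delta_{d+1}$ on $\ell^2=\ell^2(\{0,1,\dots\})$. The operator $\tilde T=T\otimes\sigma$ on $K\otimes\ell^2$ satisfies the same hypotheses as $T$. Let $\tilde\pi$, $\tilde K_0$ and $\tilde L$ be the corresponding objects.

The space $\tilde K_0$ contains $K\otimes\delta_0$ and every $K_0\otimes\delta_d$. By the definition of $K_0$,
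$$K\otimes\delta_{d+1}=(K_0\otimes\delta_{d+1})\oplus\overline{\operatorname{span}}\;N\tilde T(K\otimes\delta_d).$$
Since $\tilde L$ is invariant under $N$ and $\tilde T$, induction on $d$ gives $\tilde L=K\otimes\ell^2$. So $\|\tilde\pi(z)\|\le\|z\|$ by (4).

Finally, put $e_d=d^{-1/2}(\delta_1+\dots+\delta_d)$. Then $\|\sigma e_d-e_d\|=\|\sigma^*e_d-e_d\|=\sqrt{2/d}$. Hence the isometries $J_dv=v\otimes e_d$ satisfy
$$\|\tilde\pi(z)J_d-J_d\pi(z)\|\to0$$
for $z=x$ and for $z\in N\odot R$, and therefore for all $z\in\mathcal P\odot R$. It follows that $\|\pi(z)\|\le\|\tilde\pi(z)\|\le\|z\|$. Both $\pi$ and (2) now extend by continuity. ∎

## 3. The operators supplied by the PHP property

Represent $A$ faithfully on a Hilbert space $\mathcal H_A$ in which $\phi$ is the state of a unit vector $\xi_0$. The regular representation of $M$ on $\mathcal H=\mathcal H_A\otimes\ell^2G$ is faithful, and $\rho$ is the state of $\xi=\xi_0\otimes\delta_e$. For $X\subseteq G$, the projection $1_X$ onto $\mathcal H_A\otimes\ell^2X$ commutes with $A$ and satisfies $\lambda_g1_X\lambda_g^*=1_{gX}$.

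**Lemma 2.** *If the action has the PHP property relative to $H$, there are nets of contractions $T_\iota\in\mathbb B(\mathcal H)$ and of elements $S_\iota\in M_0$ such that:*

* (a) $\|T_\iota^*yT_\iota-\rho(y)1\|\to0$ *for every* $y\in M$;
* (b) $\|S_\iota-T_\iota-T_\iota^*\|\to0$;
* (c) $T_\iota^*\to0$ *strongly.*

*Proof.* Index the nets by triples $\iota=(F_A,F_G,m)$, with $e\in F_G$ and $m\geq1$, ordered coordinatewise. For each triple choose PHP data with $\varepsilon=1/m$ and $n\ge m$. For $1\le i\le n$ put
$$\begin{aligned}
u_i&=\lambda_{t_i},& p_i&=1_{C_i},& q_i&=1_{D_i},\\
u_{-i}&=\lambda_{t_i}^*,& p_{-i}&=1_{t_i^{-1}(G\setminus D_i)},& q_{-i}&=1_{t_i^{-1}(G\setminus C_i)}.
\end{aligned}$$
From now on $i$ runs over $\pm1,\dots,\pm n$. For all such $i$,
$$p_i\le q_i,\qquad u_i^*p_iu_i=1-q_{-i}.\tag{5}$$
Condition 2 gives $\sum_iq_i\le2\varepsilon\sqrt n$. Factoring as a row times a diagonal matrix times a column gives, for any operators $b_i$ and either fixed sign,
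$$\Big\|\sum_iq_ib_iq_{\pm i}\Big\|\le2\varepsilon\sqrt n\,\max_i\|b_i\|.\tag{6}$$
Suppressing $\iota$, define
$$T=\frac1{\sqrt{2n}}\sum_ip_iu_i,\qquad S=\frac1{\sqrt{2n}}\sum_iu_i\in M_0.$$

(a) Let $a\in A$ and $g\in F_G$. By condition 1, $p_ia\lambda_gp_j=0$ unless $g=e$ and $i=j$. So $T^*a\lambda_gT=0$ if $g\ne e$, while
$$T^*aT=\frac1{2n}\sum_i(u_i^*au_i)(1-q_{-i}).$$
In particular $T^*T\le1$. The elements $u_i^*au_i\in A$ are exactly the terms averaged in condition 3, and they commute with every $q_j$. Hence (6) gives
$$\|T^*aT-\phi(a)1\|\le\varepsilon+\varepsilon\|a\|/\sqrt n\qquad(a\in F_A).$$
This proves (a) for the elements $a\lambda_g$, and so for all of $M$ by density.

(b) We have $T^*=(2n)^{-1/2}\sum_iu_ip_{-i}$, and (5) gives
$$u_i-p_iu_i-u_ip_{-i}=(q_i-p_i)u_i=q_iu_iq_{-i}.$$
Thus $\|S-T-T^*\|\le\sqrt2\,\varepsilon$ by (6).

(c) If $v\in\mathcal H_A\otimes\delta_g$, then $p_iv\ne0$ for at most one $i$. So $\|T^*v\|\le\|v\|/\sqrt{2n}$. Such vectors span a dense subspace of $\mathcal H$. ∎

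## 4. Proof of the theorem

Let $\mathcal U$ be a cofinal ultrafilter on the index set of Lemma 2. By passing to the unitisation, we may assume that $R$ is unital. Represent it faithfully on $\mathcal H_R$.

Let $K$ be the Hilbert space ultrapower of $\mathcal H\otimes\mathcal H_R$. The algebra $\mathbb B(\mathcal H\otimes\mathcal H_R)^{\mathcal U}$ acts faithfully on $K$, and hence so does its subalgebra $(N\otimes R)^{\mathcal U}$.

By (a), the operator $T=(T_\iota\otimes1)_\iota$ satisfies the hypotheses of Lemma 1 for the diagonal action of $N\otimes R$. We obtain a representation $\pi$ of $(N*B)\otimes R$ extending that action. By (b),
$$\pi(x)=(S_\iota\otimes1)_\iota\in(M_0\otimes1)^{\mathcal U}.$$
So $\pi$ takes values in $(N\otimes R)^{\mathcal U}$.

By (c), the constant vectors $\xi\otimes\eta$, for $\eta\in\mathcal H_R$, lie in $K_0$. Since $\omega=\rho\circ\Phi$, formula (2) becomes
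$$\langle\pi(z)(\xi\otimes\eta),\xi\otimes\eta\rangle=\langle z(\Omega\otimes\eta),\Omega\otimes\eta\rangle.\tag{7}$$
If $\pi(z)=0$, applying (7) to $b^*z^*zb$ gives $z(b\Omega\otimes\eta)=0$ for all $b\in N*B$ and all $\eta$. Thus $z=0$, and $\pi$ is injective.

Let $\theta$ be the map obtained for $R=\mathbb C$. It is diagonal on $N$, sends $B$ into $M_0^{\mathcal U}$, and preserves the states by (7). For general $R$, the embedding $\pi$ is the map induced by $\theta$, since the two agree on $N$, $x$ and $R$. ∎

## 5. The application to finite extensions

This section is not part of the proof above. For completeness, it derives the application in the title of [FKOP]. The result is known from [FKOP] together with Flores's theorem that PHP passes to finite-index subgroups [Fl]. A group is *PHP* if its trivial action on $\mathbb C$ has the PHP property.

We quote two facts. A selfless tracial C\*-algebra is simple, has a unique normalised quasitrace, and has strict comparison and stable rank one [Ro, Theorem 3.1]. A simple, unital, non-elementary C\*-algebra with a unique normalised quasitrace and strict comparison is pure [APTV, Theorem 5.13].

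**Corollary.** *Let $\Lambda$ be a finite normal subgroup of $\tilde G$ such that $G=\tilde G/\Lambda$ is PHP. For every $c\in Z^2(\tilde G,\mathbb T)$, the algebra $Q=C_r^*(\tilde G,c)$ is pure and has stable rank one.*

*Proof.* Let $H\le G$ have a finite left transversal $X\ni e$. Given a finite $F\subseteq H$, take PHP data in $G$ for $FX^{-1}$. At least $n/|X|$ of the $t_i$ lie in a single coset $rH$, with $r\in X$. Keep those indices and replace $(t_i,C_i,D_i)$ by
$$(r^{-1}t_i,\ H\cap r^{-1}C_i,\ H\cap r^{-1}D_i).$$
These are PHP data in $H$ for $F$, with tolerance $2\sqrt{|X|}\,\varepsilon$. So $H$ is PHP. By the theorem and the quoted facts, every $C_r^*(H,\nu)$ is pure and has stable rank one. Both properties pass to matrix algebras and finite direct sums.

The finite-dimensional algebra $D=C_r^*(\Lambda,c)$ is normalised by the canonical unitaries of $Q$. For $g\in G$ put $Q_g=D\lambda_{\tilde g}$, where $\tilde g$ is any lift of $g$. If $p,q\in D$ are minimal projections, then $pQ_gq$ is either zero or spanned by a partial isometry from $q$ to $p$. Writing $1$ as a sum of minimal projections of $D$ therefore expresses $Q$ as a finite direct sum of matrix algebras over corners $qQq$.

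For such a $q$, the set $H=\{g:qQ_gq\ne0\}$ is the stabiliser of the central support of $q$ in $D$. It is thus a finite-index subgroup. Choose unitaries $v_h\in qQ_hq$ of the corner, with $v_e=q$. They span a dense subspace of $qQq$ and satisfy $v_hv_{h'}=\nu(h,h')v_{hh'}$ for a scalar cocycle $\nu$. The faithful canonical trace vanishes on $v_h$ for $h\ne e$. Hence $qQq\cong C_r^*(H,\nu)$. ∎

As explained in [FKOP], such groups $\tilde G$ include all acylindrically hyperbolic groups and all lattices in $\mathrm{SL}(n,\mathbb R)$ for $n\ge2$.
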